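\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\rd}{\R^d}
\newcommand{\IP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\EE}{E_0^{\otimes 2}}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dB}{\dot B}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cvlaw}{\stackrel{\rm law}{\longrightarrow}}

\begin{document}

\title{Gaussian Fluctuations of the Stochastic Heat Equation\\ in Weak Disorder by Size Biasing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M_T$ be the partition function of the Brownian directed polymer associated with the smoothed stochastic heat equation on $\rd$, $d\ge3$. Comets, Cosco and Mukherjee showed that, for small noise intensity, $T^{(d-2)/4}(M_T-M_\infty)/M_T$ has a Gaussian limit. We give a short proof, valid whenever $M_T$ is bounded in $L^2$. It needs only second moments, the Markov property and one application of the Cameron--Martin formula.
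\end{abstract}

\section{Introduction and the result.}

Let $d\ge3$, and let $\dB$ be a space-time white noise on $\R\times\rd$, with law $\IP$ and expectation $\E$. Let $\phi\ge0$ be a smooth radial function on $\rd$, supported in $B(0,1/2)$, with $\int\phi=1$. Put $V=\phi\star\phi$, so that $0\le V\le V(0)$ and $\int V=1$. For $\beta>0$ and $\phi_\e=\e^{-d}\phi(\cdot/\e)$, the smoothed stochastic heat equation of \cite{MSZ16} is the It\^o equation
\begin{equation}\label{eq:she}
\partial_t u_{\e,t}=\tfrac12\Delta u_{\e,t}+\beta\e^{\frac{d-2}2}\,u_{\e,t}\;\big(\phi_\e\star\dB(t,\cdot)\big),\qquad u_{\e,0}=1 .
\end{equation}
It is studied through a polymer model. For a continuous path $w$ and $0\le s\le t<\infty$, set
\[
\Phi_{s,t}(w)=\exp\bigg\{\beta\int_s^t\!\!\int_{\rd}\phi(w_r-y)\,\dB(r,y)\dd y\dd r-\frac{\beta^2V(0)}2(t-s)\bigg\}.
\]
The normalized partition function is
\[
M_T(x)=E_x\big[\Phi_{0,T}(W)\big],\qquad M_T=M_T(0),
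\]
where under $P_x$ the path $W$ is a Brownian motion started at $x$, independent of the noise. It is a positive martingale in $T$, and we call its almost sure limit $M_\infty(x)$.

We work in the $L^2$-region, that is, under the assumption
\begin{equation}\label{eq:L2}
\sup_{T}\E[M_T^2]<\infty .
\end{equation}
It holds for all $\beta<\beta_0$, with the explicit $\beta_0>0$ given in \eqref{eq:beta0}. We use one standard fact about the model, a consequence of Kolmogorov's zero-one law \cite[Section 4]{MSZ16}: if $(M_T)$ is uniformly integrable, as it is under \eqref{eq:L2}, then $M_\infty>0$ almost surely.

\begin{theorem}\label{th:main}
Let $d\ge3$ and assume \eqref{eq:L2}; in particular, any $\beta<\beta_0$ is allowed. For every $x\in\rd$, as $T\to\infty$,
\[
T^{\frac{d-2}4}\,\frac{M_T(x)-M_\infty(x)}{M_T(x)}\cvlaw N\big(0,\sigma^2(\beta)\big),
\]
where
\begin{equation}\label{eq:sigma}
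\sigma^2(\beta)=\frac{2\beta^2}{(d-2)(2\pi)^{d/2}}\int_{\rd}V(\sqrt2y)\,E_y\Big[e^{\beta^2\int_0^\infty V(\sqrt2W_s)\dd s}\Big]\dd y .
\end{equation}
The same holds with $M_\infty(x)$ in the denominator.
\end{theorem}

For small $\beta$ this is \cite[Theorem 1.1]{CCM18}, and the range \eqref{eq:L2} is conjectured there. The variance printed in \cite{CCM18} omits the prefactor $\beta^2$. This is a misprint: the factor appears in the bracket of $M_T$ computed there, and \eqref{eq:sigma} agrees with the constant in the same authors' later paper \cite{CCM24}.

To return to \eqref{eq:she}, write $M_T=\mathscr F_T(\dB)$, $T\le\infty$, as a measurable function of the noise. The field $\dB^{(\e,t)}(s,y)=\e^{(d+2)/2}\dB(t-\e^2s,\e y)$ is again a white noise, and the Feynman--Kac formula reads $u_{\e,t}(0)=\mathscr F_{t/\e^2}(\dB^{(\e,t)})$; see \cite{MSZ16,CCM24}. Taking $T=t/\e^2$ in Theorem \ref{th:main} gives the following.

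\begin{cor}
Assume \eqref{eq:L2} and let $t>0$. As $\e\to0$,
\[
\e^{-\frac{d-2}2}\bigg(\frac{\mathscr F_\infty(\dB^{(\e,t)})}{u_{\e,t}(0)}-1\bigg)\cvlaw N\big(0,\sigma^2(\beta)\,t^{-\frac{d-2}2}\big),
\]
and the same holds with the ratio inverted.
\end{cor}

The earlier proofs of such pointwise results find the limit of the bracket of the martingale and then apply a martingale central limit theorem. Comets and Liu \cite{CL17} did this on the lattice by a fourth moment computation. In \cite{CCM18,CCM24} it is done with four interacting Brownian paths and estimates on Brownian bridges. Cosco and Nakajima \cite{CN21} avoided fourth moments and reached the whole $L^2$-region on the lattice. They combine the local limit theorem for polymers \cite{Si95,Va06}, a heat kernel bound, a homogenization argument and a Lindeberg estimate. For spatial averages, their method was carried over to \eqref{eq:she} in \cite{CNN22}, while \cite{LZ22} treats the lattice model by chaos expansion and the fourth moment theorem. Caravenna and Cottini \cite{CC22} gave a second moment criterion for Gaussian limits, whose proof rests on chaos expansion and hypercontractivity.

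The proof below uses no bracket and none of these tools. In exchange, it relies on the noise being Gaussian and on $V\ge0$, which the lattice results do not require of their environment in the first case and have for free in the second. It also goes straight to Theorem \ref{th:main}, bypassing the process-level limit that \cite{CCM18} obtains along the way.

The strategy has two steps. In Section \ref{sec:proof} we erase the noise between a large fixed time $m$ and time $T$, at a cost which is an explicit second moment. Given the noise up to time $m$, what remains is a partition function $U$ of mean one that sees only the noise after time $T$. In Section \ref{sec:clt} we show that $U$ is nearly Gaussian. Biasing the law of the noise by $U$ amounts to shifting the noise along one random path. This changes $U$ very little, because a Brownian motion is unlikely to meet a prescribed path after time $T$, whatever that path is. The outcome is an approximate version of the differential equation for the Gaussian characteristic function.

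Normal approximation by size biasing is a form of Stein's method due to Baldi, Rinott and Stein \cite{BRS89} and Goldstein and Rinott \cite{GR96}. The use of a differential equation for the characteristic function goes back to Tikhomirov \cite{Ti80}. The description of the size-biased partition function by a shift is also known: see \cite{Bi04} on the lattice, \cite{Sh16} for Gaussian multiplicative chaos, and \cite{MSZ16}, where it serves to prove strong disorder. Discarding the noise at intermediate times is the idea behind \cite{Si95,Va06}. Our contribution is to combine these ideas so that only two-path estimates are needed.

\section{Proof of Theorem \ref{th:main}.}\label{sec:proof}

By translation invariance we may take $x=0$. We write $\alpha=(d-2)/2$ and $\sigma^2=\sigma^2(\beta)$, and $\rho_t$ is the density of $N(0,tI_d)$.

\subsection{Rate of convergence in $L^2$.}

The overlap of two paths is
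\[
Q_{s,t}(w,w')=\beta^2\int_s^tV(w_r-w'_r)\dd r\ \ge0,\qquad 0\le s\le t\le\infty .
\]
Under $\EE$ or $E_x\otimes E_y$ it is evaluated at two independent Brownian motions $W,W'$. Weights $\Phi$ of disjoint time intervals are independent, and for $t<\infty$,
\begin{equation}\label{eq:gauss}
\E[\Phi_{s,t}(w)]=1,\qquad \E[\Phi_{s,t}(w)\Phi_{s,t}(w')]=e^{Q_{s,t}(w,w')} .
\end{equation}
In particular $\E[M_T^2]=\EE[e^{Q_{0,T}}]$. Put
\begin{equation}\label{eq:beta0}
\beta_0^{-2}=\int_0^\infty\min\big\{V(0),(4\pi t)^{-d/2}\big\}\dd t<\infty .
\end{equation}
Then $E_x\otimes E_y[Q_{0,\infty}]\le(\beta/\beta_0)^2$ for all $x,y$. Ordering the time variables and using the Markov property (Khas'minskii's argument) gives $\EE[Q_{0,\infty}^n]/n!\le(\beta/\beta_0)^{2n}$. So \eqref{eq:L2} holds for $\beta<\beta_0$.

From now on we assume only \eqref{eq:L2}. Then
\[
v(T):=\|M_\infty-M_T\|_2^2=\EE\big[e^{Q_{0,\infty}}-e^{Q_{0,T}}\big]
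\]
is finite and decreases to $0$. By \eqref{eq:gauss} and the Cauchy--Schwarz inequality, for all $x,y\in\rd$,
\begin{equation}\label{eq:CS}
E_x\otimes E_y\big[e^{Q_{0,\infty}}-e^{Q_{0,T}}\big]
=\E\big[(M_\infty(x)-M_T(x))(M_\infty(y)-M_T(y))\big]\le v(T).
\end{equation}
For $L\in(0,\infty]$ define
\[
h_L(x)=E_x\otimes E_0\big[e^{Q_{0,\infty}}\mathbf 1\{Q_{0,\infty}<L\}\big],\qquad
\sigma_L^2=\frac{\beta^2}{\alpha(4\pi)^{d/2}}\int_{\rd}V(x)h_L(x)\dd x .
\]
By \eqref{eq:CS}, $h_L\le1+v(0)$. The substitution $x=\sqrt2y$ shows that $\sigma_\infty^2=\sigma^2$, and $\sigma_L^2\uparrow\sigma^2$ as $L\to\infty$ by monotone convergence.

\begin{lemma}\label{lem:tail}
Let $m\ge0$ and $L\in(0,\infty]$, and let $H$ be an integrable function of $W,W'$ up to time $m$. Then
\[
\lim_{T\to\infty}T^\alpha\,\EE\big[H\,\big(e^{Q_{T,\infty}\wedge L}-1\big)\big]=\sigma_L^2\,\EE[H].
\]
\end{lemma}

\begin{proof}
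Almost surely $Q_{t,\infty}$ is finite and decreases to $0$ as $t\to\infty$, so
\[
e^{Q_{T,\infty}\wedge L}-1=\beta^2\int_T^\infty V(W_t-W'_t)\,e^{Q_{t,\infty}}\mathbf 1\{Q_{t,\infty}<L\}\dd t .
\]
By the Markov property at times $t$ and $m$, the conditional expectation of this quantity given the paths up to time $m<T$ is
\[
\beta^2\int_T^\infty\!\!\int_{\rd}\rho_{2(t-m)}(x-W_m+W_m')\,V(x)h_L(x)\dd x\dd t .
\]
The function $(4\pi t)^{d/2}\rho_{2(t-m)}(z)$ is bounded for $t>2m$, $z\in\rd$, and tends to $1$ as $t\to\infty$ for each $z$. Since $\int_T^\infty t^{-d/2}\dd t=T^{-\alpha}/\alpha$, dominated convergence gives the claim.
\end{proof}

For $m<T$, the partition function with the noise in $[m,T]$ erased is
\[
N_{m,T}=\lim_{S\to\infty}E_0\big[\Phi_{0,m}\Phi_{T,S}\big].
\]
This is the limit of a martingale in $S$ whose second moment is at most $\E[M_\infty^2]$, so it exists almost surely and in $L^2$.

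\begin{proposition}\label{prop:erase}
Let $\mathcal E_{m,T}=(M_\infty-M_T)-(N_{m,T}-M_m)$. For every $m\ge0$,
\[
\limsup_{T\to\infty}T^\alpha\|\mathcal E_{m,T}\|_2^2\le\sigma^2v(m).
\]
\end{proposition}

\begin{proof}
Put $g_m(T)=\EE[e^{Q_{0,m}}(e^{Q_{T,\infty}}-1)]$. By Lemma \ref{lem:tail}, $T^\alpha g_m(T)\to\sigma^2\E[M_m^2]$. Since
$\mathcal E_{m,T}=\lim_{S\to\infty}E_0[\Phi_{0,m}(\Phi_{m,T}-1)(\Phi_{T,S}-1)]$, independence and \eqref{eq:gauss} give
\[
\|\mathcal E_{m,T}\|_2^2=\EE\big[e^{Q_{0,m}}(e^{Q_{m,T}}-1)(e^{Q_{T,\infty}}-1)\big]=v(T)-g_m(T).
\]
As $\E[M_\infty^2]-\E[M_m^2]=v(m)$, it suffices to show that $a(T):=T^\alpha v(T)$ satisfies
\begin{equation}\label{eq:rate}
\limsup_{T\to\infty}a(T)\le\sigma^2\E[M_\infty^2].
\end{equation}

For $n\le S\le T$ we have $v(T)=\EE[e^{Q_{0,S}}(e^{Q_{S,\infty}}-e^{Q_{S,T}})]$. Split the first factor as $e^{Q_{0,n}}+(e^{Q_{0,S}}-e^{Q_{0,n}})$. The first part contributes at most $g_n(S)$. In the second part, condition on the paths up to time $S$ and use \eqref{eq:CS}. This gives
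\begin{equation}\label{eq:rec}
v(T)\le g_n(S)+v(n)\,v(T-S).
\end{equation}
Fix $\delta\in(0,1)$, choose $n$ with $v(n)\le\delta^{1+\alpha}$, and take $S=(1-\delta)T$. For large $T$, \eqref{eq:rec} yields
\begin{equation}\label{eq:rec2}
a(T)\le T^\alpha g_n\big((1-\delta)T\big)+\delta\,a(\delta T),
\end{equation}
and the first term on the right tends to $(1-\delta)^{-\alpha}\sigma^2\E[M_n^2]$. Since $a$ is locally bounded, there is a $C$ with $a(T)\le C+\delta a(\delta T)$ for all $T\ge0$. Taking suprema over bounded intervals shows that $a\le C/(1-\delta)$. We may therefore take the upper limit in \eqref{eq:rec2} and rearrange:
\[
\limsup_{T\to\infty}a(T)\le(1-\delta)^{-1-\alpha}\sigma^2\E[M_\infty^2].
\]
Letting $\delta\to0$ proves \eqref{eq:rate}.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}.}

The Gaussian law comes from the next statement, which is proved in Section \ref{sec:clt}.

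\begin{proposition}\label{prop:clt}
Let $m\ge0$, and let $f\ge0$ be a non-random function of the path up to time $m$ with $E_0[f]=1$. For $T>m$ put $U_T=\lim_{S\to\infty}E_0[f\,\Phi_{T,S}]$. Then, as $T\to\infty$,
\[
T^{\alpha/2}(U_T-1)\cvlaw N(0,\sigma^2).
\]
\end{proposition}

Here too the limit in $S$ is that of a martingale. Its second moment is at most $1+v(0)$, by the Markov property at time $T$ and \eqref{eq:CS}.

\begin{proof}[Proof of Theorem \ref{th:main} (assuming Proposition \ref{prop:clt})]
Set
\[
X_T=T^{\alpha/2}\,\frac{M_\infty-M_T}{M_T},\qquad X_{m,T}=T^{\alpha/2}\Big(\frac{N_{m,T}}{M_m}-1\Big).
\]
Condition on the noise up to time $m$, which is independent of the noise after time $T$. Then $N_{m,T}/M_m$ is the variable $U_T$ for $f=\Phi_{0,m}/M_m$. By Proposition \ref{prop:clt}, the conditional characteristic function of $X_{m,T}$ converges almost surely to that of $N(0,\sigma^2)$. Taking expectations, $X_{m,T}\cvlaw N(0,\sigma^2)$ as $T\to\infty$, for each $m$. Next,
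\[
X_T-X_{m,T}=\Big(\frac{M_m}{M_T}-1\Big)X_{m,T}+\frac{T^{\alpha/2}\mathcal E_{m,T}}{M_T}.
\]
Recall that $M_T\to M_\infty>0$ almost surely and that the limit law of $X_{m,T}$ does not depend on $m$. Together with Proposition \ref{prop:erase} and $v(m)\to0$, this gives
\[
\lim_{m\to\infty}\limsup_{T\to\infty}\IP\big(|X_T-X_{m,T}|>\delta\big)=0\qquad\text{for all }\delta>0.
\]
Hence $X_T\cvlaw N(0,\sigma^2)$, and by symmetry so does $-X_T$. Finally $M_T/M_\infty\to1$ almost surely, so the denominator may be replaced by $M_\infty$.
\end{proof}

\section{Proof of Proposition \ref{prop:clt}.}\label{sec:clt}

Fix $m<T<S<\infty$ and a truncation level $0<L<\infty$. Let $\nu$ be the probability measure $f\dd P_0$ on paths. Abbreviate $\Phi=\Phi_{T,S}$ and $Q=Q_{T,S}$, and define
\[
U=\int\Phi\dd\nu,\qquad K=e^Q-1,\qquad J=e^{Q\wedge L}-1 .
\]
The kernels $K$ and $J$ are bounded and symmetric, with $0\le J\le K$ and $J\le e^L$. Three numbers control the law of $U$:
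\[
\tau^2=\iint K\dd\nu^{\otimes2},\qquad R=\iint(K-J)\dd\nu^{\otimes2},\qquad\eta=\sup_w\int J(w,w')\,\nu(\mathrm dw').
\]

\subsection{The size-bias estimate.}

\begin{lemma}\label{lem:stein}
For all $\theta\ge0$,
\[
\Big|\E\big[e^{i\theta(U-1)}\big]-e^{-\tau^2\theta^2/2}\Big|\le\theta^2\,(R+\eta\tau)+\theta^3\,(\eta^2+e^L\eta\tau^2).
\]
\end{lemma}

\begin{proof}
The Cameron--Martin formula states that, for $\varphi\in L^2(\R\times\rd)$, the law of $\dB$ under $e^{\dB(\varphi)-\|\varphi\|_2^2/2}\dd\IP$ is the law of $\dB+\varphi$ under $\IP$. Fix a path $w$ and take $\varphi(r,y)=\beta\mathbf 1_{[T,S]}(r)\phi(w_r-y)$, for which the density is $\Phi(w)$. The shift multiplies each $\Phi(w')$ by $e^{Q(w,w')}$. It therefore turns $U$ into $U+D_w$, where
\[
D_w=\int K(w,w')\Phi(w')\,\nu(\mathrm dw').
\]
Thus $\E[\Phi(w)e^{i\theta U}]=\E[e^{i\theta(U+D_w)}]$. Integrating over $w$, we find that $\psi(\theta)=\E[e^{i\theta(U-1)}]$ satisfies
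\begin{equation}\label{eq:ode}
\psi'(\theta)=i\,\E\big[(U-1)e^{i\theta(U-1)}\big]=i\,\E\bigg[e^{i\theta(U-1)}\int\big(e^{i\theta D_w}-1\big)\,\nu(\mathrm dw)\bigg].
\end{equation}

We linearize the last integrand, using the truncated quantities
\[
G_w=\int J(w,w')\Phi(w')\,\nu(\mathrm dw')\le D_w,\qquad A=\int G_w\,\nu(\mathrm dw).
\]
Since $|e^{ix}-1-iy|\le|x-y|+y^2/2$ for real $x,y$, and $\int\E[D_w-G_w]\,\nu(\mathrm dw)=R$, we deduce from \eqref{eq:ode} that
\begin{equation}\label{eq:ode2}
\big|\psi'(\theta)+\tau^2\theta\,\psi(\theta)\big|\le\theta\,\E|A-\tau^2|+\theta R+\frac{\theta^2}2\int\E[G_w^2]\,\nu(\mathrm dw).
\end{equation}

Both expectations are estimated with the following consequence of \eqref{eq:gauss}: for bounded measurable $g$, the variable $\int g\Phi\dd\nu$ has mean $\int g\dd\nu$ and
\begin{equation}\label{eq:var}
\Var\Big(\int g\Phi\dd\nu\Big)=\iint g(w')g(w'')K(w',w'')\,\nu(\mathrm dw')\nu(\mathrm dw'').
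\end{equation}
For $A$ we take $g(w')=\int J(w,w')\,\nu(\mathrm dw)$, which lies in $[0,\eta]$. Then $\E[A]=\tau^2-R$ and $\Var A\le\eta^2\tau^2$, so
\[
\E|A-\tau^2|\le R+\eta\tau .
\]
For $G_w$ we take $g=J(w,\cdot)$. Then $\E[G_w]\le\eta$. Integrating \eqref{eq:var} over $w$ and using $\int J(w,w')J(w,w'')\,\nu(\mathrm dw)\le e^L\eta$, we get
\[
\int\E[G_w^2]\,\nu(\mathrm dw)\le\eta^2+e^L\eta\tau^2 .
\]
Finally, $\psi(0)=1$ gives
\[
\psi(\theta)-e^{-\tau^2\theta^2/2}=\int_0^\theta e^{-\tau^2(\theta^2-t^2)/2}\big(\psi'(t)+\tau^2t\,\psi(t)\big)\dd t .
\]
The exponential is at most $1$, so the lemma follows from \eqref{eq:ode2} and the two estimates above.
\end{proof}

\subsection{Passage to the limit.}

Under $\nu$ the path is Brownian after time $m$, so for $t>m$ the density of $W_t$ is at most $(2\pi(t-m))^{-d/2}$. As $\int V=1$, for \emph{every} path $w$ we have
\[
\int V(w_t-w'_t)\,\nu(\mathrm dw')\le(2\pi(t-m))^{-d/2}.
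\]
Since $J\le e^LQ$, it follows that, uniformly in $S$,
\[
\eta\le\eta_T:=e^L\beta^2\int_T^\infty(2\pi(t-m))^{-d/2}\dd t=O(T^{-\alpha}).
\]

Let $S\to\infty$. Then $U\to U_T$ almost surely. By monotone convergence, $\tau^2$ and $R$ tend to
\[
\tau_T^2=\iint\big(e^{Q_{T,\infty}}-1\big)\dd\nu^{\otimes2},\qquad
R_T=\iint\big(e^{Q_{T,\infty}}-e^{Q_{T,\infty}\wedge L}\big)\dd\nu^{\otimes2}.
\]
So the bound of Lemma \ref{lem:stein} holds with $U_T,\tau_T,R_T,\eta_T$ in place of $U,\tau,R,\eta$. Lemma \ref{lem:tail}, with $H=f(W)f(W')$ and the levels $\infty$ and $L$, shows that as $T\to\infty$,
\[
T^\alpha\tau_T^2\to\sigma^2,\qquad T^\alpha R_T\to\sigma^2-\sigma_L^2 .
\]
Now take $\theta=\lambda T^{\alpha/2}$ with $\lambda\ge0$ fixed. Every term in the bound other than $\theta^2R_T$ is $O(T^{-\alpha/2})$. Hence
\[
\limsup_{T\to\infty}\Big|\E\big[e^{i\lambda T^{\alpha/2}(U_T-1)}\big]-e^{-\sigma^2\lambda^2/2}\Big|\le\lambda^2(\sigma^2-\sigma_L^2).
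\]
The left side does not depend on $L$, and the right side tends to $0$ as $L\to\infty$. Negative $\lambda$ follow by complex conjugation. This proves Proposition \ref{prop:clt}, and with it Theorem \ref{th:main}. \qed

\end{document}
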